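# A length–area proof of the rigidity of McMullen Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Yang and Zeng determined all quasisymmetries between Julia sets of postcritically finite McMullen maps $z^n+\lambda/z^n$, $n\ge2$. We give a much shorter proof of their theorem. Its analytic core is a three-point theorem for packings by quasidisks that may touch, obtained from a length–area estimate and Kerékjártó's theorem. The proof needs no uniformization of carpets, Schottky maps, Fatou chains or Thurston theory.

## 1. Introduction

A **quasisymmetry** between two subsets of $\overline{\mathbb C}$ is a bijection $h$ that is the restriction of an orientation-preserving homeomorphism of $\overline{\mathbb C}$ and satisfies
$$\frac{\sigma(h(x),h(y))}{\sigma(h(x),h(z))}\le\eta\Big(\frac{\sigma(x,y)}{\sigma(x,z)}\Big)$$
for all distinct $x,y,z$. Here $\sigma$ is the spherical metric and $\eta$ is a homeomorphism of $[0,\infty)$.

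Bonk, Lyubich and Merenkov [BLM] showed that quasisymmetries between Sierpiński carpet Julia sets of postcritically finite (**PCF**) rational maps are Möbius. When Fatou domains touch this can fail, as it does for the Basilica [LM]. Both carpets and touching domains occur in the **McMullen family**
$$f_\lambda(z)=z^n+\lambda/z^n,\qquad \lambda\in\mathbb C^*,\quad n\ge2.$$
Gao, Yang and Zeng [GYZ] proved that all PCF members of this family are nevertheless rigid. This paper gives a new proof.

### 1.1. Statement of main results

Let $G_\lambda$ be the dihedral group of order $4n$ generated by $z\mapsto e^{\pi i/n}z$ and $z\mapsto\sqrt[n]{\lambda}/z$. Throughout, $f=f_\lambda$ and $\tilde f=f_{\tilde\lambda}$ are PCF McMullen maps with the same exponent $n\ge2$, and $J,\tilde J$ are their Julia sets. A tilde marks objects attached to $\tilde f$.

**Theorem 1.1** ([GYZ, Theorem 1.5]). *Let $\xi:J\to\tilde J$ be a quasisymmetry. Then $\tilde\lambda=e^{i\theta}\lambda$, where $\theta=2\pi k/(n-1)$ for some integer $0\le k\le n-2$. After precomposition with an element of $G_\lambda$, we have $\xi(z)=e^{i\theta/(2n)}z$.*

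**Corollary 1.2.** *The quasisymmetry group of $J$ is $G_\lambda$. The sets $J$ and $\tilde J$ are quasisymmetrically equivalent exactly when $(\tilde\lambda/\lambda)^{n-1}=1$. Julia sets of PCF McMullen maps with different exponents are never quasisymmetrically equivalent.*

### 1.2. Outline of the proof

Theorem 1.1 follows quickly from a weak dynamical relation.

**Proposition 1.3.** *Let $\xi:J\to\tilde J$ be a quasisymmetry. For every $k\ge1$ there is $m\ge1$ such that $\tilde f^m\circ\xi$ is constant on each fiber of $f^k|_J$.*

The main tool for proving this relation involves no dynamics.

**Theorem 1.4** (Three-point theorem). *Let $E\subset\overline{\mathbb C}$ be a compact set of zero area. Suppose that its complementary components are Jordan domains, that no two of them share more than one boundary point, and that all but at most one are $K_0$-quasidisks for a common $K_0$.*

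*Let $h$ be a quasiconformal map of $\overline{\mathbb C}$ with $h(E)=E$. Suppose that $h$ leaves invariant each of three disjoint sets, each of which is a point of $E$ or the closure of a complementary component. Then $h$ is the identity on $E$.*

The iterates of $h$ may have unbounded dilatation. However, they only permute the components, so they all have the same "energy" $\sum_V(\operatorname{diam}h^k(V))^2$. This makes them equicontinuous on $E$, and Kerékjártó's theorem finishes the proof.

If no finite set separates $J$, we apply Theorem 1.4 to weak tangents of $J$. This one argument covers the carpets, the Sierpiński-like carpets and some of the clusters of [GYZ]. In the remaining cases, counting shows that $\xi$ conjugates the deck group of $f$ to that of $\tilde f$, so $\xi$ descends through the dynamics.

### 1.3. Relation to earlier work

The proof in [GYZ] first sorts the Julia sets into four topological classes using Fatou chains. It then blows up two of the classes to model maps, using [CGZ] and a Thurston-type theorem. For carpets it relies on [BLM], which rests on Bonk's uniformization theorem [Bon] and Merenkov's theory of Schottky maps [Mer]. We use none of these results. We also do not reprove the topological classification of [GYZ], or their topological rigidity theorem for clusters.

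Several ideas are borrowed.

- Zooming in at a repelling point to obtain a functional equation goes back to Levin [Lev] and to [BLM]. The use of weak tangents for stabilization and unique continuation comes from [Mer].
- Section 3 and Step 1 of Section 7 adapt arguments of [BLM] and [Bon].
- For carpets bounded by uniformly separated uniform quasicircles, Theorem 1.4 is known and is proved by uniformization [Bon, BM]. Measuring a curve by the diameters of the components it meets is the idea behind transboundary and carpet modulus [Sch, BM].
- Two ideas are from [GYZ]: intersecting a loop around $0$ with its rotations, and recognizing the Fatou domains of $0$ and $\infty$ by counting connections.

Sections 2 and 3 describe the topology and geometry of $J$. Section 4 proves Theorem 1.4. Sections 5 and 6 prove Proposition 1.3, and Section 7 deduces Theorem 1.1.

## 2. Symmetries and contacts between Fatou domains

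### 2.1. Notation and standard facts

Put $\rho=e^{\pi i/n}$, so that $f(\rho z)=-f(z)$. The fibers of $f$ are the orbits of the **deck group** $\Gamma$, which has order $2n$ and is generated by $z\mapsto\rho^2z$ and $z\mapsto\sqrt[n]\lambda/z$. Hence $G_\lambda$ preserves $J$.

Besides $0$ and $\infty$, the map $f$ has $2n$ simple **free critical points** $c$, given by $c^{2n}=\lambda$. Their images are $\pm v=\pm2\sqrt\lambda$. The involution $\tau_c(z)=c^2/z$ belongs to $\Gamma$ and fixes $\pm c$.

Let $B\ni\infty$ and $T\ni0$ be the Fatou domains of these two points. Rotations in $G_\lambda$ preserve each of them, and the other elements exchange them. A Fatou domain is **escaping** if some $f^k$ maps it onto $B$, and the least such $k$ is its **level**. Let $\mathcal U$ be the set of periodic Fatou domains other than $B$. Two distinct domains **touch** if their closures meet.

We use the following standard properties of PCF maps; see [Mil, §§9, 19].

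- **(F1)** $J$ is connected and locally connected. The Fatou domains are simply connected and their diameters tend to $0$.
- **(F2)** Each Fatou domain $U$ has a unique center. Every critical point or critical value in the Fatou set is a center. In Riemann coordinates $\phi_U:\mathbb D\to U$ sending $0$ to the center, $f$ has the form $w\mapsto e^{it}w^d$. In particular $B\ne T$ and $\pm v\notin B\cup T$.
- **(F3)** Every neighborhood of a point of $J$ contains escaping domains of arbitrarily high level.

The images of radii under $\phi_U$ are the **rays** of $U$. A compact set is **full** if its complement is connected. We also use classical plane topology; see [Kur] and [Pom, Chapter 2].

- **(P1)** If a closed subset of the plane or sphere separates two points, then so does one of its components.
- **(P2)** The union of two full continua that meet in at most one point is full.
- **(P3)** Let $N$ be the sphere or a simply connected domain with locally connected boundary. A crosscut or Jordan curve in $N$ of small diameter cuts off a piece of uniformly small diameter.
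- **(P4)** A simply connected domain other than the sphere that is invariant under a nontrivial Möbius map of finite order contains exactly one of its fixed points.
- **(P5)** (Sierpiński) A continuum covered by countably many disjoint closed sets lies in one of them.

### 2.2. Jordan domains

**Lemma 2.1.** *The domain $B$ is a Jordan domain, and a non-escaping domain touches $B$ in at most one point.*

*Proof.* Let $Z$ be a point of $J$ or, once the first assertion is known, a non-escaping domain. In both cases $Z\cap\rho Z=\emptyset$, by (P4) in the second. Suppose that two rays of $B$ land on $\overline Z$, and that their angles, measured in turns, are at distance $\delta\in(0,1/2]$. Close the rays up through $Z$ to a Jordan curve $\gamma$.

If $\delta>1/(2n)$, the pair of angles is linked with its translate by $1/(2n)$. Then $\gamma$ and $\rho\gamma$ cross at $\infty$ and meet nowhere else, which is impossible. So $\delta\le1/(2n)$. The image rays are then at distance $n\delta\le 1/2$ and land on $\overline{f(Z)}$. Iterating gives a contradiction. ∎

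**Lemma 2.2.** *The domains in $\mathcal U$ are Jordan domains, and two of them touch in at most one point.*

*Proof.* We first show that $\omega U\notin\mathcal U$ for $U\in\mathcal U$ and $\omega\in\{\rho,\rho^2\}$. Put $\varepsilon=1$ for even $n$ and $\varepsilon=\omega^n=\pm1$ for odd $n$. Then $\varepsilon\ne\omega$, $\varepsilon U\in\mathcal U$, and $f^2(\omega U)=f^2(\varepsilon U)$. Since $f$ permutes $\mathcal U$, the relation $\omega U\in\mathcal U$ would give $\omega U=\varepsilon U$, contrary to (P4).

If the lemma fails, there is a Jordan curve $\gamma\subset U\cup V\cup\{x,y\}$ with Julia points inside. Here $U,V\in\mathcal U$ and $x,y\in J$, possibly with $U=V$ and $x=y$. By (F3) there is a least $k\ge0$ such that $f^k$ has a zero inside $\gamma$. By minimality $f^k$ has no pole there, so $f^k(\gamma)$ winds around $0$.

A continuum separating $0$ from $\infty$ meets each of its rotations, as one sees from its points of largest and smallest modulus. By the first paragraph, $f^k(\gamma)$ can meet its rotations by $\rho$ and $\rho^2$ only at $f^k(x)$ or $f^k(y)$. Hence $f^k(y)/f^k(x)$ lies in both $\{\rho^{\pm1}\}$ and $\{\rho^{\pm2}\}$. These sets are disjoint. ∎

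**Lemma 2.3.** *Every Fatou domain is a Jordan domain. Two domains with the same image can touch only at free critical points. Moreover, $B$ touches $T$ if and only if $v\in\partial B$, and then $\overline B\cap\overline T$ is the set of free critical points.*

*Proof.* Let $f(U)=f(V)$ be a Jordan domain, and suppose that two distinct rays, one of $U$ and one of $V$, land at $x$. Their images coincide, so $x$ is a free critical point and $\tau_x$ exchanges the two rays. If $U=V$, then $U$ contains $x$ or $-x$ by (P4), which is absurd. The first two assertions follow by induction from the periodic domains.

If $v\in\partial B$, the ray of $B$ landing at $f(c)=\pm v$ has two lifts landing at $c$. They are exchanged by $\tau_c$, so one lies in $B$ and the other in $T$. ∎

Suppose that $\mathcal U\ne\emptyset$. Then no critical point lies in $J$, and we choose the sign of $v$ so that the domain $U_v$ containing $v$ is periodic. For even $n$, the set $\mathcal U$ is the cycle of $U_v$ and does not contain $-U_v$. For odd $n$, the map $f$ is odd and $\mathcal U$ consists of the domains $\pm f^j(U_v)$.

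Let $q\ge1$ be least with $f^q(U_v)=\pm U_v$, and let $R=\pm f^q$ be the map that preserves $U_v$. Then $R$ preserves $B$ and every $U\in\mathcal U$. It has degree two on $U$, because exactly one of $U,\dots,f^{q-1}(U)$ contains a critical point. Hence $R$ has exactly one fixed point on $\partial U$, the **root** of $U$. The contact set of two periodic domains is $R$-invariant, so Lemmas 2.1 and 2.2 give:

$$\text{A domain }U\in\mathcal U\text{ can touch other periodic domains only at its root.}\tag{2.1}$$

### 2.3. Four types

If $B$ touches an escaping domain, then iteration shows that it touches $T$. So exactly one of the following holds.

- **Type I.** $B$ touches no domain, and $v\notin\partial T$.
- **Type II.** $B$ touches no domain, and $v\in\partial T$.
- **Type III.** $v\in\partial B$.
- **Type IV.** $B$ touches a non-escaping domain.

In Types I and II, $T$ touches no domain either. Escaping domains of different levels do not touch, since an iterate maps just one of them onto $B$.

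Let $X_0$ be the union of the closed periodic domains, and put $X_k=f^{-k}(X_0)$. Each $X_k$ is a finite union of closed Fatou domains, and every Fatou domain lies in some $X_k$.

**Proposition 2.4.** *In Type I every $X_k$ is full. Consequently, no closed set contained in the union of some $X_k$ and a finite set separates two points of $J$. In particular, no Jordan curve meeting $J$ in a finite set does so.*

*Proof.* The set $X_0$ is full by (2.1) and (P2). If a full continuum contains at most one critical value, then the components of its preimage are full. So it suffices to show that, when $X_k$ is full, no component $X$ of $X_k$ contains two of the points $\infty,v,-v$.

The component containing $\infty$ is $\overline B$, which misses $\pm v$. Suppose that $\pm v\in X$. Then $n$ is odd or $k\ge1$, so $X_k=-X_k$ and $X=-X$. By (P4) applied to its complement, $X$ contains $0$ or $\infty$. Thus $X$ is $\overline T$ or $\overline B$, a contradiction.

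The last two assertions follow from (F3). ∎

**The structure in Type II.** The map $f$ is injective on the closure of each of the $2n$ components of $f^{-1}(T)$. Each component therefore has two free critical points on its boundary, and each free critical point lies on two components.

The complement of $f^{-1}(\overline T)$ consists of two simply connected domains, containing $0$ and $\infty$, each mapped with degree $n$. Hence $f^{-1}(\overline T)$ is connected. It is a **ring** of $2n$ disks, in which consecutive disks touch at a critical point and there are no other contacts.

This ring is essential in the annulus $\overline{\mathbb C}\setminus(\overline B\cup\overline T)$. The preimage of that annulus consists of two essential subannuli, each covering it with degree $n$. So $f^{-k}(\overline T)$ consists of disjoint rings of $2n^k$ disks.

**The structure in Types III and IV.** We begin with the contacts in Type IV.

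**Lemma 2.5.** *In Type IV, of any two touching domains exactly one is escaping.*

*Proof.* By Lemma 2.3, touching domains have distinct images, which also touch. So they cannot both be escaping.

If neither is escaping, iteration gives two touching domains $U,U'\in\mathcal U$. By iteration and symmetry, every domain in $\mathcal U$ touches $B$. So (2.1) shows that $U$, $U'$ and $B$ meet at a common root $x$. Write $U'=g(U)$ with $g=\pm f^j$ commuting with $R$. Then $g(x)=x$, and $g$ permutes the periodic domains at $x$, preserving their cyclic order. It fixes $B$, so it fixes all of them, contrary to $U'\neq U$. ∎

Put $K_v=\{v\}$ in Type III and $K_v=\overline{U_v}$ in Type IV. The sets $\pm K_v$ are disjoint, and they meet $\overline B$ in one point each, at opposite angles.

Their preimage has $2n$ components, which we call **bridges**. Each bridge contains a free critical point $c$ and is invariant under $\tau_c$. It therefore meets both $\overline B$ and $\overline T$, in one point each. The bridges are permuted cyclically by $\rho$. They are equally spaced along $\partial B$ and lie alternately over $K_v$ and $-K_v$.

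The complement of $\overline B$, $\overline T$ and the bridges consists of $2n$ Jordan domains, the **sectors**. The map $f$ sends each sector $S$ conformally onto
$$\Omega=\overline{\mathbb C}\setminus(\overline B\cup K_v\cup-K_v).$$
It sends the sides of $S$ on $\partial B$ and $\partial T$ onto the two halves of $\partial B$. It is injective on $\overline S$, except that in Type IV it identifies the two ends of each side lying on a bridge.

**Lemma 2.6.** *If a homeomorphism of the sphere maps $J$ onto $\tilde J$, then $f$ and $\tilde f$ have the same type.*

*Proof.* In Types II–IV, but not in Type I, some Jordan curve meets $J$ in a finite set and separates two points of $J$. In Type II some domain touches no other, while in Types III and IV every domain touches another, by pullback. In Type III the domains $B$, $T$ and any component of $f^{-1}(T)$ touch pairwise. Lemma 2.5 excludes such a triple in Type IV. ∎

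## 3. Geometry of the Julia set

We write $\mathbb D(z,r)$ for a round disk. The constants $c,C>0$ may change from line to line.

**Lemma 3.1.** *There are $r_0>0$, $k_0$ and $K_0$ such that the following hold for all $z\in J$ and $r\le r_0$.*

1. *There is a univalent **chart** $\chi:\mathbb D(z,r)\to\mathbb C$ with $c\le r|\chi'(z)|\le C$ and $f^{k_0}\circ\chi=f^k$ for some $k$. In particular $\chi^{-1}(J)=J\cap\mathbb D(z,r)$.*
2. *The disk $\mathbb D(z,r)$ contains a Fatou domain of inradius at least $cr$. Hence $J$ has zero area.*
3. *Every Fatou domain is a $K_0$-quasidisk.*

*Proof.* The map $f$ is a covering on the boundary of each Fatou domain, and is injective on all but finitely many of these boundaries. So there is $\delta>0$ such that $f$ is injective on every subset of such a boundary with diameter less than $\delta$.

Choose finitely many disks $\Delta_i=\mathbb D(y_i,\epsilon_i)$ with $y_i\in J$, containing no postcritical point other than possibly $y_i$, such that the disks $\frac14\Delta_i$ cover $J$. Since $f$ is expanding for its orbifold metric, we may assume that the components of $f^{-k}(\Delta_i)$ have diameter less than $\delta$ and shrink uniformly as $k\to\infty$.

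Given $z$ and $k$, choose $i$ with $f^k(z)\in\frac14\Delta_i$. Let $D_k$ be the component of $f^{-k}(\Delta_i)$ containing $z$. There is a conformal map $\psi_k:\mathbb D\to D_k$ with
$$f^k\circ\psi_k(w)=y_i+\epsilon_iw^d.$$
Here $d$ is bounded, because an orbit in $J$ visits each critical point at most once. So $\psi_k^{-1}(z)$ stays in a compact subset of $\mathbb D$. By Koebe's theorem, $s_k=\operatorname{dist}(z,\partial D_k)$ is comparable to $|\psi_k'(0)|$.

The map $f^{k+1}\circ\psi_k$ is uniformly Lipschitz near $\psi_k^{-1}(z)$. So $D_{k+1}$ contains the $\psi_k$-image of a disk of definite radius about this point, which gives $s_{k+1}\ge cs_k$. As $s_0\ge c$ and $s_k\to0$, for every small $r$ we can choose $k$ with $r\le s_k\le Cr$.

(1) For each of the finitely many pairs $(i,d)$ that occur, fix one corresponding map $\psi^*$. Take $\chi=\psi^*\circ\psi_k^{-1}$.

(2) The set $\chi(\mathbb D(z,r/2))$ contains a disk of definite radius centered on $J$. By (F3) and compactness, it contains the closure of one of finitely many fixed Fatou domains. Pull this domain back by $\chi$. The area statement follows from the Lebesgue density theorem.

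(3) Fix a small $\beta>0$. Let $z,z'\in\partial U$ with $r=|z-z'|/\beta\le r_0$, and choose $k$ as above. Then $|f^k(z)-f^k(z')|\le C\beta$.

By (F1), the Jordan curves bounding the Fatou domains are uniformly locally connected. So for small $\beta$ an arc of $\partial f^k(U)$ joins $f^k(z)$ to $f^k(z')$ inside $\frac12\Delta_i$. Lift it to an arc of $\partial U$ starting at $z$. The lift lies in $D_k$ and has diameter at most $Cr$. It ends at $z'$, since $f^k$ is injective on $\partial U\cap D_k$ by the choice of $\delta$.

Pairs with $|z-z'|>\beta r_0$ are joined by an arc of diameter at most $\operatorname{diam}J$. Thus Ahlfors' three-point condition holds with a uniform constant. ∎

A quasisymmetry $\xi:J\to\tilde J$ induces a bijection $U\mapsto\xi(U)$ of Fatou domains, and circle homeomorphisms $\xi_U=\phi_{\xi(U)}^{-1}\circ\xi\circ\phi_U$.

**Lemma 3.2.** *If an extension $\Xi$ of $\xi$ maps each $\overline U$ homeomorphically onto $\overline{\xi(U)}$ and is $K$-quasiconformal on each $U$, then $\Xi$ is a quasiconformal map of $\overline{\mathbb C}$.*

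*Proof.* The map $\Xi$ is a homeomorphism by (F1). We use the spherical metric. By reflection in quasicircles, the maps $\Xi|_{\overline U}$ extend to uniformly quasiconformal maps of the sphere, so they are uniformly quasi-Möbius. They send triples in $\partial U$ that are well separated relative to $\operatorname{diam}U$ to triples that are well separated relative to $\operatorname{diam}\xi(U)$. Hence they are uniformly quasisymmetric [Vä].

Let $x\in J$ and $d(r)=\operatorname{diam}\xi(J\cap\mathbb D(x,r))$. For $y\in U\cap\mathbb D(x,r)$, choose $y'\in\partial U$ on the geodesic from $x$ to $y$. Then choose $y''\in\partial U$ with $c\,\sigma(y,y')\le\sigma(y'',y')\le\sigma(y,y')$. We get
$$\sigma(\Xi(y),\Xi(y'))\le C\sigma(\xi(y''),\xi(y'))\le Cd(2r)\le C'd(r).$$
Thus $\Xi(\mathbb D(x,r))\subset\mathbb D(\xi(x),Cd(r))$.

The same estimate for $\Xi^{-1}$, with the quasisymmetry of $\xi^{-1}$, shows that $\Xi(\mathbb D(x,r))\supset\mathbb D(\xi(x),cd(r))$. So $\Xi$ has bounded linear dilatation at every point. ∎

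By Lemma 3.1(3), the maps $\xi_U$ are uniformly quasi-Möbius. Their Douady–Earle extensions [DE] are therefore uniformly quasiconformal. From now on, $\xi$ also denotes the resulting quasiconformal map of $\overline{\mathbb C}$. Since the Douady–Earle extension is conformally natural, this construction commutes with composition by Möbius maps preserving $J$ or $\tilde J$.

## 4. The three-point theorem

*Proof of Theorem 1.4.* We use the spherical metric, and "component" means a component of $\overline{\mathbb C}\setminus E$. A $K_0$-quasidisk $V$ satisfies
$$\operatorname{area}(V\cap\mathbb D(z,r))\ge cr^2\qquad(z\in\overline V,\ r\le\operatorname{diam}V).\tag{4.1}$$
Hence $\sum_V(\operatorname{diam}V)^2<\infty$. Also, each $x\in E$ lies on the boundary of only finitely many components, which we call **adjacent** to $x$.

**Step 1. A length–area estimate.**

**Claim.** *Given $x\in E$ and $\epsilon>0$, there is $\delta>0$ with the following property. For every $g=h^k$, $k\in\mathbb Z$, there is a circle about $x$, of radius between $\delta$ and $\epsilon$, all of whose arcs $\gamma$ satisfy*
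$$\operatorname{diam}g(\gamma)\le\epsilon+\sum_{V\text{ adjacent to }x,\ V\cap\gamma\ne\emptyset}\operatorname{diam}g(V).$$

Choose annuli $A_i=\{r_i<\sigma(\cdot,x)<2r_i\}$, $1\le i\le M$, inside $\mathbb D(x,\epsilon)$, such that no component that is not adjacent to $x$ meets two of them. This can be done inductively: only finitely many components reach from the earlier annuli to a small disk about $x$, and the non-adjacent ones are at positive distance from $x$.

Let $\mathcal V_i$ be the set of non-adjacent components meeting $A_i$. Since $g$ permutes the components, some $i$ satisfies
$$\sum_{V\in\mathcal V_i}(\operatorname{diam}g(V))^2\le\frac1M\sum_V(\operatorname{diam}V)^2.$$

Let $\ell(V)$ be the measure of the set of $s\in(r_i,2r_i)$ for which $V$ meets the circle $S_s=\partial\mathbb D(x,s)$. By (4.1), $\sum\ell(V)^2\le Cr_i^2$. The Cauchy–Schwarz inequality gives
$$\frac1{r_i}\int_{r_i}^{2r_i}\sum_{V\in\mathcal V_i,\ V\cap S_s\ne\emptyset}\operatorname{diam}g(V)\,ds\le\frac C{\sqrt M},$$
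with $C$ independent of $g$ and $M$.

For almost every $s$, the map $g$ is absolutely continuous on $S_s$ and $S_s\cap E$ has zero length. Then $g(S_s\cap E)$ has zero length, so
$$\operatorname{diam}g(\gamma)\le\sum_{V\cap\gamma\ne\emptyset}\operatorname{diam}g(V)$$
for every arc $\gamma\subset S_s$. Taking $M$ large proves the claim.

**Step 2. The maps $h^k|_E$, $k\in\mathbb Z$, are equicontinuous.**

Otherwise there are points $x_j\to x$ in $E$ and iterates $g_j$ with $\sigma(g_j(x_j),g_j(x))\ge c$. We pass to subsequences freely. For each $V$ adjacent to $x$, we may assume that either $g_j(V)$ is independent of $j$ or its diameter tends to $0$.

Remove from the sphere the closures of the adjacent components of the first kind, and call the rest $N$. These closures meet one another only at $x$. So $N$ is the sphere or a simply connected domain with locally connected boundary. Moreover $E\subset\overline N$, and $N'=g_j(N)$ is independent of $j$.

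After moving $x_j$ slightly, we may assume that $x_j\in N$. By Carathéodory's continuity theorem, $x_j$ is joined to $x$ by a path $\beta_j\subset N\cup\{x\}$ whose diameter tends to $0$.

Step 1 provides circles about $x$ that enclose $\beta_j$ and shrink to $x$, such that the $g_j$-images of their components in $N$ have diameters tending uniformly to $0$. By (P1), one of these components, $\gamma_j$, separates $x_j$ in $N$ from a fixed base point. Let $N_j$ be the side of $\gamma_j$ containing $x_j$, and let $N_j^*$ be the other side. Because of $\beta_j$, we have $x\in\overline{N_j}$. By (P3), $N_j$ shrinks to $x$.

Two of the three invariant sets miss $x$, so they lie in $\overline{N_j^*}$ for large $j$. Therefore $\operatorname{diam}g_j(N_j^*)$ is bounded below. Applying (P3) to $g_j(\gamma_j)$ in $N'$ gives $\operatorname{diam}g_j(N_j)\to0$. This contradicts the choice of $x_j$.

**Step 3. Conclusion.**

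By equicontinuity, the diameters along the orbit of a component $V$ cannot tend to $0$. So $V$ has a finite period $p$. The circle homeomorphism $h^p|_{\partial V}$ has equicontinuous iterates and is therefore conjugate to a rotation. Redefine $h$ inside one component of each cycle so that $h^p|_{\overline V}$ becomes conjugate to a rotation of the closed disk.

The resulting homeomorphism $H$ preserves orientation and agrees with $h$ on $E$. Its iterates are equicontinuous on $E$ and on each cycle of closed components. For each $\epsilon>0$, all but finitely many cycles consist of sets of diameter less than $\epsilon$. So its iterates are equicontinuous on the sphere.

Kerékjártó's theorem [BK, Theorem 4.4] states that an orientation-preserving homeomorphism of the sphere with equicontinuous iterates is conjugate to a rotation. Each of the three invariant sets contains a fixed point of $H$. Hence $H$ is the identity. ∎

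## 5. The dynamical relation in Type I

In this section $f$ has Type I. By Proposition 2.4, two Fatou domains touch in at most one point.

### 5.1. Weak tangents

A **weak tangent** of $J$ is a Hausdorff limit $E\subset\overline{\mathbb C}$ of sets $(J-z_j)/r_j$, where $z_j\in J$ and $r_j\to0$. It is a continuum containing $0$ and $\infty$. A **corner** of $E$ is a finite point lying on the boundaries of two unbounded complementary components.

**Lemma 5.1.** *A weak tangent $E$ has at most one corner. For every other finite point $a\in E$, there is a closed neighborhood $E_a$ of $a$ in $E$ with the following properties.*

1. *$E_a$ satisfies the hypotheses on the set in Theorem 1.4, and contains $\infty$. It contains the corner if there is one, and equals $E$ otherwise.*
2. *Outside any bounded set, $E_a$ and $E$ have common bounded complementary components of arbitrarily large inradius.*
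3. *A homeomorphism of $\mathbb C$ preserving $E$ also preserves $E_a$, provided it fixes $a$ or one of these components.*

*Proof.* By compactness of normalized quasiconformal maps, the complementary components of $E$ are $K_0$-quasidisks. The charts of Lemma 3.1(1) also pass to the limit. Thus on every disk $\mathbb D(z,r)$ centered on $E$ there is a univalent map $\chi$ with
$$c\le r|\chi'(z)|\le C,\qquad\chi^{-1}(J)=E\cap\mathbb D(z,r).$$
So Lemma 3.1(2) holds for $E$ at all scales, and $E$ has zero area. Using a large chart and Proposition 2.4, we obtain:

$$\text{No Jordan curve in }\mathbb C\text{ meeting }E\text{ in a finite set separates two points of }E.\tag{5.1}$$

In particular, two components share at most one finite boundary point.

Suppose that $x\ne x'$ are corners, and take charts on $\mathbb D(x,r)$ with $r\to\infty$. Then $\chi(x)$ and $\chi(x')$ are distinct points at distance $O(1/r)$. Each lies on two Fatou domains of diameter at least $c$. These two domains are distinct because a Jordan domain has only one access to each boundary point. But $J$ contains only finitely many such points, a contradiction.

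If there is no corner, put $E_a=E$. All three properties are then clear.

Suppose that there is a corner $x$. The closures of the unbounded components $U_1,\dots,U_m$ adjacent to $x$ meet pairwise exactly in $\{x,\infty\}$. The complement of their union consists of $m$ Jordan domains, which we call wedges. The point $a$ lies in the closure of exactly one wedge $W$. Put $E_a=E\cap\overline W$.

The complementary components of $E_a$ are the exterior of $W$ and the components inside $W$. A bounded component inside $W$ meets $\partial W$ at most once, by (5.1). An unbounded one meets it only at $\infty$, because the corner is unique. This proves (1). Property (3) holds because the homeomorphism fixes $x$ and permutes the wedges.

For (2), let $z\in\partial W$ be far from $x$. A segment from $z$ to another wedge contains two points $b,b'$ of some $\partial U_i$ on opposite sides of $x$. Since $\partial U_i$ is a quasicircle through $\infty$, we have $|b-x|\le C|b-b'|$. So the disk $\mathbb D(z,c|z-x|)$ meets no other wedge. Apply Lemma 3.1(2) for $E$ to this disk. ∎

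### 5.2. Local symmetries near the identity

A **local symmetry** is a quasiconformal embedding $h$ of a disk $D$ into $\mathbb C$ with $h^{-1}(J)=J\cap D$.

Suppose that $K$-quasiconformal local symmetries are rescaled together with $J$, so that their domains exhaust $\mathbb C$ and $J$ converges to a weak tangent $E$. Suppose also that two points at a definite bounded distance have bounded images at a definite distance. Then a subsequence converges to a quasiconformal map of $\mathbb C$ preserving $E$, by the usual compactness theorem [LV, Chapter II, §5]. The limit fixes the corner, if there is one.

**Lemma 5.2.** *For every $K$ there is $\epsilon>0$ with the following property. Let $x\in J$ and $r\le1$, and let $h$ be a $K$-quasiconformal local symmetry on $\mathbb D(x,2r)$ that moves no point of $J$ by more than $\epsilon r$. Then $h$ is the identity on $J\cap\mathbb D(x,r)$.*

*Proof.* Otherwise there are $K$-quasiconformal local symmetries $h_j$, defined near closed disks $\overline{\mathbb D}(x_j,r_j)$ with $x_j\in J$ and $r_j\le1$, whose displacements $\delta_j(z)=|h_j(z)-z|$ satisfy
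$$\delta_j(x_j)>0,\qquad\delta_j\le r_j/(2j)\ \text{ on }J.$$

Let $z_j$ maximize $\delta_j(z)-|z-x_j|/j$ on $J\cap\overline{\mathbb D}(x_j,r_j)$, and put $s_j=\delta_j(z_j)$. Then $s_j>0$ and $|z_j-x_j|\le js_j\le r_j/2$. So $h_j$ is defined on $\mathbb D(z_j,js_j)$. By maximality, $\delta_j\le2s_j$ at the Julia points of this disk.

Rescale by $z\mapsto(z-z_j)/s_j$ and pass to a limit. We obtain a weak tangent $E$ and a quasiconformal map $H$ preserving it, with
$$|H(0)|=1,\qquad|H(w)-w|\le2\quad(w\in E\cap\mathbb C).$$
Since $H(0)\ne0$, the point $0$ is not a corner.

Let $V$ be a bounded component containing a disk $\mathbb D(b,3)$. Then $H(\partial V)$ winds around $b$, so $H(V)=V$. By Lemma 5.1, $H$ preserves $E_0$ and fixes two bounded complementary components of $E_0$ with disjoint closures. It also fixes $\infty$. Theorem 1.4 gives $H(0)=0$, a contradiction. ∎

### 5.3. Proof of Proposition 1.3 in Type I

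**Step 1. A local relation.** Let $p$ be a repelling fixed point of $f$. Let $g$ be the inverse branch fixing $p$, and let $D$ be a small disk about $p$ with $g(\overline D)\subset D$. For large $j$, let $\chi_j$ be a chart for $\tilde J$ on the disk about $\xi(p)$ of radius $2\operatorname{diam}\xi(g^j(D))$. It satisfies $\tilde f^{k_0}\circ\chi_j=\tilde f^{m_j}$ for some $m_j$.

The embeddings $\theta_j=\chi_j\circ\xi\circ g^j$ of $D$ are uniformly quasiconformal and uniformly bounded, and $\theta_j^{-1}(\tilde J)=J\cap D$. By Koebe's theorem and the quasisymmetry of $\xi$, the diameters of $\theta_j(\frac12D)$ are bounded below. So a subsequence converges to an embedding.

For large $j<j'$ in this subsequence, $\theta_{j'}^{-1}\circ\theta_j$ is a local symmetry on $\frac12D$ close to the identity. By Lemma 5.2, $\theta_j=\theta_{j'}$ on $J$ near $p$. Compose with $\tilde f^{k_0}$ on the left and $f^{j'}$ on the right. We find that
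$$F=\tilde f^{m_{j'}}\circ\xi\qquad\text{and}\qquad G=\tilde f^{m_j}\circ\xi\circ f^{j'-j}$$
agree on $J$ near $p$. We may take $j'-j\ge k$, so it remains to show that $F=G$ on all of $J$.

Let $A=\{z\in J:F(z)=G(z)\}$, and let $\Sigma$ be the boundary of $A$ relative to $J$. Let $Q$ be the finite set of branch points of $F$ or $G$ in $J$.

**Step 2. The set $\Sigma$ accumulates only at points of $Q$.** Suppose that distinct points $z_j\in\Sigma$ converge to $z\notin Q$. Near $z$, the map $h=G^{-1}\circ F$ is a local symmetry whose fixed points in $J$ are the points of $A$.

Rescale about $z$ by the factors $|z_j-z|$. In the limit we obtain a weak tangent $E$ and a map $H$ fixing $0$ and a point $w\in E$ with $|w|=1$. At least one point $a\in\{0,w\}$ is not a corner.

The map $H$ preserves $E_a$ and fixes three of its points. These are $0,w,\infty$ if there is no corner, and $a$, the corner and $\infty$ otherwise. By Theorem 1.4, $H$ is the identity on $E$ near $a$. Lemma 5.2 then shows that $h$ is the identity on $J$ near $z$, or near some $z_j$. This is impossible, since these points belong to $\Sigma$.

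**Step 3. The relation holds on $J$.** Suppose that $A\ne J$. Let $M$ be the set of points of the sphere equidistant from $A$ and $\overline{J\setminus A}$. It separates the interior points of $A$ from $J\setminus A$, and $M\cap J=\Sigma$.

If $M$ meets a Fatou domain $U$, then $\partial U$ meets both $A$ and $\overline{J\setminus A}$. Being connected, $\partial U$ then meets $\Sigma$.

If $Q=\emptyset$, then $\Sigma$ is finite. By (4.1), only finitely many Fatou domains are adjacent to $\Sigma$. Hence $M\subset X_l\cup\Sigma$ for some $l$, contrary to Proposition 2.4.

If $Q\ne\emptyset$, then $\Sigma$ is countable, and $f$ or $\tilde f$ has a critical point in its Julia set. Both maps have Type I by Lemma 2.6. After transporting $M$ by $\xi$ if necessary, we may assume that $v\in J$. Then all Fatou domains are escaping.

By (P1), some component of $M$ separates two points of $J$. This component is covered by countably many disjoint closed sets: the unions of the closed domains of each fixed level, and the remaining points of $\Sigma$. By (P5) it lies in one of them. This again contradicts Proposition 2.4. ∎

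## 6. The dynamical relation in Types II–IV

By Lemma 2.6, $f$ and $\tilde f$ have the same type.

### 6.1. Recognizing the bridges

A **connector** of two distinct Fatou domains is a common boundary point in Type III, and the closure of a domain touching both in Type IV.

**Lemma 6.1.** *In Types III and IV, the connectors of $B$ and $T$ are the $2n$ bridges. Every other pair has at most $n+1$ connectors.*

*Proof.* Let $U$ be a domain in a sector $S$. In Type IV, Lemma 2.5 shows that $\overline U$ avoids the four vertices of $S$. So $U$ can touch only domains in $S$, the two bridges bounding $S$, and $B$ or $T$. In both types, $f$ is injective on the family of possible connectors that lie in $\overline S$ or are bridges bounding $S$.

In Type III the first assertion is Lemma 2.3. In Type IV, if a non-escaping $U\subset S$ touched both $B$ and $T$, then $f(U)$ would touch $B$ twice. Lemma 2.1 excludes this.

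**Case 1. Two escaping domains $U,V$ with $U\ne B,T$.** Let $U\subset S$. We use induction on the sum of the levels.

- If $V$ lies in another sector, the only possible connectors are the two bridges bounding $S$.
- If $V\subset S$, then $f$ injects the connectors into those of $f(U)$ and $f(V)$. These domains are distinct and neither is $B$, so induction applies.
- If $V\in\{B,T\}$, then $f$ injects the connectors into those connectors of $f(U)$ and $B$ that meet a fixed closed half of $\partial B$. If $f(U)=T$, there are at most $n+1$ of these, because the bridges are equally spaced. Otherwise induction applies.

**Case 2. Two non-escaping domains $U,V$ in Type IV.** We show that they have at most three common neighbors. If not, choose $U$, $V$ and four common neighbors so that the sum of the levels of the neighbors is minimal.

Suppose that $U$ lies in a sector $S$. At most one of the neighbors is $B$ or $T$, and the others lie in $S$. So $V$ lies in $S$ or bounds it. Then $f$ maps the six domains injectively to a configuration with a smaller sum, which is impossible. The same applies to $V$, so $\overline U$ and $\overline V$ are bridges.

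At least two of the neighbors differ from $B$ and $T$. They lie in the unique sector bounded by both bridges. Their images are two domains other than $B$ that touch both $U_v$ and $-U_v$. But $\pm U_v$ lie in opposite sectors or are opposite bridges, so only $B$ and $T$ can touch both. This is a contradiction.

Finally, an escaping and a non-escaping domain have no connector, by Lemma 2.5. ∎

Since $n+1<2n$, every homeomorphism of the sphere taking $J$ to $\tilde J$ takes $\{B,T\}$ to $\{\tilde B,\tilde T\}$. It also takes bridges to bridges and sectors to sectors.

**Lemma 6.2.** *In Types III and IV, let $\mathcal H$ be the set of orientation-preserving homeomorphisms of the sphere that preserve $J$ and $B$ and fix a point of $\partial B$. Every $h\in\mathcal H$ is the identity on $J$.*

*Proof.* The map $h$ preserves $T$ and permutes the $2n$ points where the bridges meet $\partial B$. As it has a fixed point on $\partial B$, it fixes all of them. So it preserves each bridge and each sector $S$, and fixes the vertices of $S$.

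Therefore $f\circ h\circ(f|_S)^{-1}$ extends to a homeomorphism of $\overline\Omega$. Extending it over the omitted domains gives an element $h_S\in\mathcal H$.

If $U\subset S$ and $h_S$ preserves $f(U)$, then $h$ preserves $U$. By induction on the level, every element of $\mathcal H$ preserves every escaping domain. Now use (F3). ∎

### 6.2. Proof of Proposition 1.3 in Types II–IV

We attach to $f$ a cycle of length $2n$.

- In Type II, its vertices are the free critical points and its edges are the components of $f^{-1}(T)$.
- In Types III and IV, its vertices are the bridges and its edges are the sectors.

The map $\xi$ sends this cycle to the cycle of $\tilde f$. In Type II, this is because $f^{-1}(\overline T)$ is the only ring with exactly $2n$ disks. In the other types it follows from Lemma 6.1.

The vertices lie alternately over $v$ and $-v$. The group $\Gamma$ preserves these two classes of vertices and acts simply transitively on the edges. So it is the full group of automorphisms of the cycle preserving both classes. Hence for each $g\in\Gamma$ there is $\tilde g\in\tilde\Gamma$ such that
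$$h=\tilde g^{-1}\circ\xi\circ g\circ\xi^{-1}$$
fixes every vertex of the cycle of $\tilde f$.

In Type II, $h$ fixes at least four points of $\tilde J$. Two Fatou domains touch in at most one point, by the description of the rings. So Lemma 3.1 and Theorem 1.4 show that $h$ is the identity on $\tilde J$.

In Types III and IV, $h$ cannot exchange $\tilde B$ and $\tilde T$, since that would reverse the cyclic order of the bridges. So Lemma 6.2 gives the same conclusion.

Thus $\xi\Gamma\xi^{-1}=\tilde\Gamma$ on $\tilde J$. By naturality of the extension in Section 3, this holds on the whole sphere. Therefore $\xi$ descends to a quasiconformal map $\xi_1$ with $\xi_1\circ f=\tilde f\circ\xi$. Its restriction is again a quasisymmetry $J\to\tilde J$. Repeating the argument gives maps $\xi_k$ with $\xi_k\circ f^k=\tilde f^k\circ\xi$ for all $k$. ∎

## 7. Proof of the rigidity theorem

*Proof of Theorem 1.1.*

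**Step 1. The map $\xi$ is Möbius on $J$.** Fix a Fatou domain $U$ and $k\ge1$. Let $d_k$ be the degree of $f^k$ on $U$, and let $\omega^{d_k}=1$. By Proposition 1.3 and (F2), the continuous function $\xi_U(\omega w)/\xi_U(w)$ takes its values in a finite set of roots of unity. So it is constant.

Since $\xi_U$ preserves orientation, and hence rotation numbers, this constant is $\omega$. As $d_k\to\infty$, the map $\xi_U$ commutes with a dense set of rotations. It is therefore itself a rotation.

So $\xi|_J$ extends conformally to every Fatou domain. This extension is quasiconformal by Lemma 3.2 and conformal almost everywhere by Lemma 3.1(2). It is thus a Möbius map, which we again call $\xi$.

**Step 2. The map $\xi$ preserves $\{0,\infty\}$.** Let $r(z)=\rho^2z$ if $n\ge3$, and $r(z)=iz$ if $n=2$. Then $r$ has order at least three and $f^2\circ r=f^2$. By Proposition 1.3, the Möbius map $s=\xi\circ r\circ\xi^{-1}$ satisfies $\tilde f^m\circ s=\tilde f^m$ for some $m\ge1$. This holds on $\tilde J$, and hence everywhere.

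The zeros of $\tilde f$ are simple and all its local degrees are at most $n$. So $0$ and $\infty$ are the only poles of $\tilde f^m$ of order $n^m$, and $s$ permutes them. A Möbius map exchanging two points is an involution, so $s$ fixes both. Its fixed points are $\xi(0)$ and $\xi(\infty)$.

After precomposing with an involution in $G_\lambda$ if necessary, we have $\xi(z)=az$ and $aB=\tilde B$.

**Step 3. Determination of $a$.** The Böttcher map $\Phi:B\to\overline{\mathbb C}\setminus\overline{\mathbb D}$ with $\Phi(z)/z\to1$ at $\infty$ satisfies
$$\log\frac{\Phi(z)}z=\sum_{k\ge0}\frac{\log\big(1+\lambda f^k(z)^{-2n}\big)}{n^{k+1}}=\frac1n\log(1+\lambda z^{-2n})+\frac{\lambda}{n^2}z^{-2n^2}+O(z^{-2n^2-1}).$$
By uniqueness of Riemann maps, $\tilde\Phi(az)=a\Phi(z)$.

Comparing coefficients of $z^{-2n}$ gives $\tilde\lambda=a^{2n}\lambda$. The logarithmic terms on the two sides then agree, and the coefficients of $z^{-2n^2}$ give $\tilde\lambda=a^{2n^2}\lambda$. Hence $(a^{2n})^{n-1}=1$.

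Write $a^{2n}=e^{i\theta}$ with $\theta=2\pi k/(n-1)$ and $0\le k\le n-2$. Then $\tilde\lambda=e^{i\theta}\lambda$, and $a$ equals $e^{i\theta/(2n)}$ times a power of $\rho$. ∎

*Proof of Corollary 1.2.* Taking $\tilde\lambda=\lambda$ in Theorem 1.1 forces $\theta=0$, so the quasisymmetry group is $G_\lambda$. Its order $4n$ determines the exponent.

The condition $(\tilde\lambda/\lambda)^{n-1}=1$ is necessary by Theorem 1.1. If it holds, choose $a$ with $a^{2n}=\tilde\lambda/\lambda$. Then $\tilde f(az)=a^nf(z)$ and $(a^n)^{2n}=\tilde\lambda/\lambda$. By induction, $|\tilde f^k(az)|=|f^k(z)|$ for all $k$. So $z\mapsto az$ matches the two basins of infinity, and $\tilde J=aJ$. ∎
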